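\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{noitemsep,topsep=2pt,label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cand}{\mathcal{C}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\cost}{\textnormal{\textsc{Cost}}}
\newcommand{\social}{\textnormal{\textsc{Social-Cost}}}
\newcommand{\panelcost}{\textnormal{\textsc{Panel-Cost}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\panelopt}{\textnormal{\textsc{Panel-Opt}}}

\title{Tight Panel Complexity of Sortition: Does the Norm Matter?}
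\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under sortition, a random panel decides on behalf of a population. Brustle, Fioravanti, Ponitka and Vollen showed that in a metric space of dimension $t$, such as $[0,1]^t$ with an $\ell_p$ norm, a panel of size $O(t\epsilon^{-2}\log(1/\epsilon))$ locates a facility within a factor $1+\epsilon$ of the optimum. We remove the logarithm, and then determine the panel complexity of every $\ell_p$ norm. For $p\ge2$ it is $\min\{t^{1-2/p}\epsilon^{-2},\epsilon^{-p}\}$. If the set of permitted locations is convex, it drops to $\epsilon^{-2}+\min\{t^{1-2/p}\epsilon^{-2+2/p},\epsilon^{1-p}\}$, so that the dimension matters only when $p>3$. Both formulas are tight up to a universal constant factor in $\epsilon$, against every decision rule. We also find the correction for finite populations, and show that participatory budgeting with $m$ projects and budget $1\le B\le m/2$ has panel complexity $\Theta(m\epsilon^{-2}\log(2B))$.
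\end{abstract}

\section{Introduction}

Whoever convenes a citizens' assembly must decide how many people to draw. Brustle, Fioravanti, Ponitka and Vollen \cite{BFPV} formalized this as the \emph{panel complexity} problem: how large must a uniformly random panel be, so that a decision that is good for its members is nearly as good for everyone?

Their main theorem on facility location says that $O(t\epsilon^{-2}\log(1/\epsilon))$ members suffice in any metric space of Assouad dimension $t$. They prove a lower bound of $\Omega(t\epsilon^{-2})$, and leave a similar gap for participatory budgeting. This raises a first question.

\smallskip
\noindent\textbf{Question 1:} \emph{Which logarithmic factors belong in the panel complexity of welfare maximization?}
\smallskip

The lower bound of \cite{BFPV} uses the $\ell_\infty$ norm. For $p\le2$, by contrast, Carmel and Krauthgamer \cite{CK2} recently showed that $O(\epsilon^{-2})$ uniform samples suffice in $\ell_p$, in any dimension. For $2<p<\infty$, these results leave a gap of a full factor $t$.

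\smallskip
\noindent\textbf{Question 2:} \emph{How does panel complexity depend on the norm, and on the set of permitted locations?}
\smallskip

Finally, these bounds do not use the population size. The next question is posed in \cite{BFPV}.

\smallskip
\noindent\textbf{Question 3:} \emph{How much smaller can the panel be when the population is bounded?}
\smallskip

We answer the three questions with matching upper and lower bounds.

\subsection{Our Contributions}

A panel of $k$ agents is drawn uniformly from a population of $n$. We state our guarantees in the four-part form used in \cite{BFPV}. Throughout, $C$ denotes a universal constant.

\paragraph{Facility Location.}
Our main result is the following.

\begin{theorem*}[Panel Complexity for Facility Location; see Theorems \ref{thm:upper}, \ref{thm:convex} and \ref{thm:lower}]\leavevmode
\begin{enumerate}
\item \emph{Social Choice Setting:} One facility is chosen from a set $\Cand$ of candidates in a metric space $\X$.
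\item \emph{Deliberation Guarantee:} The panel picks a candidate of least total distance to its members.
\item \emph{Panel Complexity:} The size $k$ is at least the relevant entry of the table.
\item \emph{Population Guarantee:} The expected social cost is at most $1+C\epsilon$ times the optimum.
\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Space & Candidates & Panel size\\ \hline
Assouad dimension $t$ & arbitrary & $t\epsilon^{-2}$\\
$\ell_p^t$, $1\le p\le2$ (essentially \cite{CK2}) & arbitrary & $\epsilon^{-2}$\\
$\ell_p^t$, $2\le p\le\infty$ & arbitrary & $\min\{t^{1-2/p}\epsilon^{-2},\ \epsilon^{-p}\}$\\
$\ell_p^t$, $2\le p\le\infty$ & closed and convex & $\epsilon^{-2}+\min\{t^{1-2/p}\epsilon^{-2+2/p},\ \epsilon^{1-p}\}$\\ \hline
\end{tabular}
\end{center}
\end{theorem*}

Every row is optimal for all panel decision functions, up to multiplying $\epsilon$ by a constant independent of $p$ and $t$. The last row is tight already for $\Cand=\X=[0,1]^t$. The first three rows also allow imperfect deliberation: a $\rho$-approximation for the panel is a $\rho(1+C\epsilon)$-approximation for the population, for any $\rho\ge1$.

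The first row needs only symmetrization and classical chaining. The main technical step, on which the last two rows rest, is a sharp bound on the Rademacher average of $\ell_p$ distance functions (Theorem \ref{thm:rad}).

\paragraph{Participatory Budgeting.}
Here too the factor $\log(1/\epsilon)$ can be removed, but another logarithm appears.

\begin{theorem*}[Panel Complexity for Participatory Budgeting; see Theorems \ref{thm:pbupper} and \ref{thm:pblower}]\leavevmode
\begin{enumerate}
\item \emph{Social Choice Setting:} A budget $B\ge1$ is divided among $m$ projects, and costs are Lipschitz.
\item \emph{Deliberation Guarantee:} The panel's cost is at most $\rho$ times its optimum, plus $\tau$.
\item \emph{Panel Complexity:} The size $k$ is at least $Cm\epsilon^{-2}\log(2B)$.
\item \emph{Population Guarantee:} The expected social cost is at most $\rho$ times the optimum, plus $\tau+\epsilon$.
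\end{enumerate}
\end{theorem*}

This is tight for $1\le B\le m/2$. In particular, the bound $O(m\epsilon^{-2}\log(1/\epsilon))$ stated in \cite{BFPV} requires a hidden constant that depends on $B$. For $B=m/2$ and a small fixed $\epsilon$, the panel needs $\Theta(m\log m)$ members.

\paragraph{Bounded Populations.}
We prove all of these results as bounds on the error in terms of both $k$ and $n$. The usual rate $1/\sqrt k$ becomes $\sqrt{1/k-1/n}$, and the dimension is capped at $\min(k,n-k)$. The upper bounds hold for all $k<n$. The lower bounds match them once $n-k$ exceeds a universal constant.

\subsection{Related Work}

\paragraph{Panel Complexity.}
Caragiannis and Micha \cite{CM} gave tight bounds for facility location in terms of the number of candidates. Our models are those of \cite{BFPV}. Our hard instances adapt their camouflaged populations, which are a form of Assouad's hypercube method, to a prescribed population size and to finite $p$.

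\paragraph{Coresets from Uniform Samples.}
Uniform sampling for the $1$-median was analyzed in doubling metrics in \cite{ABS,HJL}, with additional factors depending on $\epsilon$. Arbitrary candidate sets correspond to the \emph{stable coresets} of \cite{CK1}. After bounds with logarithmic losses for $\ell_1$ \cite{CK1} and $\ell_2$ \cite{CKP}, the optimal size $O(\epsilon^{-2})$ for $p\le2$, at constant success probability, was obtained in \cite{CK2}. That proof embeds $\ell_p$ into squared Hilbert distances, which is impossible for $p>2$. We reuse it for $p\le2$.

\paragraph{Learning and Sketching in $\ell_p$.}
For \emph{linear} functionals, the rate in Theorem \ref{thm:rad} is classical. For general convex Lipschitz losses it is false, and empirical minimizers can need a sample of size linear in the dimension \cite{Feldman}. Ivanov, Jung and Nasz\'odi \cite{IJN} give dimension-free upper bounds, as well as lower bounds, on the VC dimension of $L_p$ balls with a margin, including for $p>2$. Theirs is the closest precedent for the dimension-free half of Theorem \ref{thm:rad}, and independence of the dimension at a fixed margin is due to them. We need control of all scales at once, with the sharp dependence on $t$ and a constant uniform in $p$. For large $p$ we use the max-stable embedding of $\ell_p$ into $\ell_\infty$ \cite{Andoni,BG}. Describing an embedded point by its few large coordinates is an idea from sketching; see also \cite{Bao}. We combine it with entropy chaining in the style of \cite{AAV}.

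\section{Framework for Panel Complexity}

This section sets up one tool for upper bounds and one for lower bounds. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$. We do not optimize constants.

\subsection{Model of Sortition}

Let $1\le k<n$, and let the panel $S$ be a uniformly random $k$-subset of $[n]$. Agent $i$ has a cost function $\cost_i$ on a set of outcomes. We write $\social(q)$ and $\panelcost(q,S)$ for the averages of $\cost_i(q)$ over $[n]$ and over $S$. Their minima, which we assume are attained, are $\opt$ and $\panelopt(S)$. Fix a socially optimal outcome $q^\star$ and put
\[
\Delta(q)=\social(q)-\opt,\qquad \Delta_S(q)=\panelcost(q,S)-\panelcost(q^\star,S).
\]
A \emph{panel decision function} is any map, possibly randomized, from the members' preferences to an outcome. We use throughout the parameters
\[
h=\min(k,n-k),\qquad \nu=\sqrt{1/k-1/n}.
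\]
Since $h/2\le k(n-k)/n\le h$, they satisfy
\begin{equation}\label{eq:nu}
(1-k/n)/\sqrt h\le\nu\qquad\text{and}\qquad h/k^2\le2\nu^2 .
\end{equation}

\subsection{Representative Panels}

We measure how well $S$ represents the population by the gap $\Delta-\Delta_S$. For bounded functions $f_1,\dots,f_h$ on a set $Q$ and independent uniform signs $\sigma_i$, define the Rademacher average
\[
\Rad_Q(f_i)=\E\sup_{q\in Q}\sum_{i=1}^h\sigma_if_i(q).
\]
It is subadditive, and adding a constant to any $f_i$ does not change it. We use four standard facts.

\begin{enumerate}[label=(R\arabic*),itemsep=2pt]
\item \emph{Contraction} \cite{LT,BLM}. If $|g_i(q)-g_i(q')|\le L|f_i(q)-f_i(q')|$ for all $i,q,q'$, then $\Rad_Q(g_i)\le L\Rad_Q(f_i)$.
\item \emph{Dudley's bound} \cite{LT,BLM}. If $N(u)$ is the $u$-covering number of $Q$ for the distance $\max_i|f_i(q)-f_i(q')|$, then $\Rad_Q(f_i)\lesssim\sqrt h\int_0^\infty\sqrt{\log N(u)}\,du$.
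\item \emph{Unions.} Let $Z_l=\sup_{v\in V_l}\langle\sigma,v\rangle$, where $\|v\|_2\le L_l$ on $V_l$. Then $\E\max_lZ_l\le\max_l\E Z_l+C(\sum_lL_l^4)^{1/4}$. Indeed, convex concentration \cite[Theorem 6.10]{BLM} gives $\Prob[Z_l>\E Z_l+u]\le e^{-u^2/(8L_l^2)}$, so $\E(Z_l-\E Z_l)_+^4\lesssim L_l^4$.
\item \emph{Entropy} \cite{RZ,XR}. If $Y$ is a discrete random variable that may depend on $\sigma$, and $|g_i|\le u$, then $\E\sum_i\sigma_ig_i(Y)\le u\sqrt{2hH(Y)}$, where $H$ is Shannon entropy.
\end{enumerate}

The next lemma is the classical ghost-sample argument, with the ghost sample taken among the non-members. Given $S$, draw uniformly a sequence $a_1,\dots,a_h$ of distinct members and a sequence $a'_1,\dots,a'_h$ of distinct non-members. Let $U$ be the set of these $2h$ agents.

\begin{lemma}[Reduction to Random Signs]\label{lem:sym}
Let the outcome set $Q_U$ and the number $G_U$ depend only on $U$. Suppose that the cost functions of any $h$ agents in $U$ have Rademacher average at most $G_U\sqrt h$ on $Q_U$. If the outcome $q(S)$ always lies in $Q_U$, then
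\[
\E\big[\Delta(q(S))-\Delta_S(q(S))\big]\le2\nu\,\E G_U .
\]
\end{lemma}
\begin{proof}
Let $f_a=\cost_a-\cost_a(q^\star)$. The difference $\Delta-\Delta_S$ equals $1-k/n$ times the average of $f_a$ outside $S$ minus its average in $S$. Conditioning on $S$, we see that the left side is at most
\[
\frac{1-k/n}{h}\ \E\sup_{q\in Q_U}\sum_{i=1}^h\big(f_{a_i'}(q)-f_{a_i}(q)\big).
\]
Unconditionally, $(a,a')$ is a uniform sequence of $2h$ distinct agents. Exchanging $a_i$ with $a_i'$ preserves its law and the set $U$. We may therefore multiply the $i$-th term by $\sigma_i$. Splitting the supremum in two and using \eqref{eq:nu} finishes the proof.
\end{proof}

\subsection{Camouflaged Populations}

Fix $\kappa=10^{-6}$, $c_0=\kappa/16$ and $n_0=c_0^{-2}$. Call an integer $s$ \emph{admissible} if $1\le s\le\min(k,(n-k)/n_0)$. When $n-k\ge n_0$ and $L\ge1$, the largest admissible $s\le L$ satisfies $s\asymp\min(L,h)$.

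\begin{definition}[Camouflaged Populations]
Let $s$ be admissible and $b=\lfloor c_0n\nu/\sqrt s\rfloor$. Write $n=n_1+\dots+n_s$ with $|n_j-n/s|<1$, and $n_j=2a_j+b_j$ with $a_j$ an integer and $b_j\in\{b,b+1\}$. For $z\in\{\pm1\}^s$, population $z$ has $a_j+b_j$ agents of type $(j,z_j)$ and $a_j$ agents of type $(j,-z_j)$, for each $j\in[s]$.
\end{definition}

In our lower bounds, $z$ is uniform and the agents are labelled in a uniformly random order. The panel then carries no information about $z$ beyond its count of each type. Let $\hat z_j$ be the conditional expectation of $z_j$ given these counts. The following lemma is proved in Appendix \ref{app:two}.

\begin{lemma}[Panels Learn Little]\label{lem:camo}
We have $1\le b\le c_0n/s$, $b\asymp n\nu/\sqrt s$, and $\E|\hat z_j|\le\kappa$ for all $j$. Consequently, any $y\in\{\pm1\}^s$ computed from the panel satisfies
\[
\E\sum_{j=1}^s\frac{b_j}{n}\,\one[y_j\ne z_j]\gtrsim\nu\sqrt s .
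\]
\end{lemma}

\section{Participatory Budgeting via Sortition}

\subsection{Model of Participatory Budgeting}

The outcomes are the allocations $\X_B=\{x\in[0,1]^m:\sum_jx_j\le B\}$. Each $\cost_i:[0,1]^m\to[0,1]$ is non-increasing in every coordinate and $1$-Lipschitz for the $\ell_1$ norm.

\subsection{Welfare Maximization in Participatory Budgeting}

\begin{theorem}[Panel Complexity Upper Bound]\label{thm:pbupper}
Let $B\ge1$, $\rho\ge1$ and $\tau\ge0$. If every panel selects an allocation with $\panelcost(\bar x(S),S)\le\rho\cdot\panelopt(S)+\tau$, then
\[
\E[\social(\bar x(S))]\le\rho\cdot\opt+\tau+C\nu\sqrt{\min(m\log(2B),h)} .
\]
\end{theorem}
\begin{proof}
Take any $h$ cost functions. In (R2) we have $N(u)\le(1+2B/u)^m$ by comparing volumes of $\ell_1$ balls, and $N(u)=1$ for $u\ge1$. Their Rademacher average on $\X_B$ is thus $\lesssim\sqrt{hm\log(2B)}$. It is also at most $h$. Apply Lemma \ref{lem:sym} with $Q_U=\X_B$, and note that $\E\Delta_S(\bar x(S))\le(\rho-1)\opt+\tau$.
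\end{proof}

\begin{theorem}[Panel Complexity Lower Bound]\label{thm:pblower}
Let $1\le B\le m/2$ and $n-k\ge n_0$. For every panel decision function $\widetilde x$ there is an instance with $n$ agents in which
\[
\E[\social(\widetilde x(S))]-\opt\gtrsim\nu\sqrt{\min(m\log(2B),h)} .
\]
\end{theorem}
\begin{proof}
Let $m'=\lfloor m/2\rfloor\ge m/3$. By comparing volumes, a maximal $\frac1{20}$-separated subset of $([-B/m,B/m]^{m'},\ell_1)$ has at least $m'!\,(20B/m)^{m'}\ge(2B)^{m'}$ points. Each such point $u$ defines an allocation with coordinates $B/m+u_l$ and $B/m-u_l$ for $l\in[m']$, and a last coordinate $B/m$ if $m$ is odd. These allocations spend exactly $B$ and are $\frac1{10}$-separated. Let $s$ be the largest admissible integer at most $m'\log_2(2B)$, and label $2^s$ of the allocations as $x^y$, $y\in\{\pm1\}^s$.

Give an agent of type $(j,\zeta)$ the monotone $1$-Lipschitz cost
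\[
x\mapsto\min\Big\{\tfrac1{40},\ \min_{y:\,y_j=\zeta}\|(x^y-x)_+\|_1\Big\}.
\]
A feasible $x$ spends at most $B$, so $\|x^y-x\|_1\le2\|(x^y-x)_+\|_1$. Hence at most one $y$ has $\|(x^y-x)_+\|_1<\frac1{40}$. It follows that $x^y$ costs $0$ to the types $(j,y_j)$ and $\frac1{40}$ to all other types, and that every feasible $x$ is weakly worse for all types than some $x^y$. We may thus assume that the panel selects some $x^y$. In population $z$, its social cost exceeds that of $x^z$ by $\frac1{40}\sum_j(b_j/n)\one[y_j\ne z_j]$. Lemma \ref{lem:camo} completes the proof.
\end{proof}

\section{Facility Location via Sortition}

We first prove the upper bound for arbitrary candidates, given an estimate on $\ell_p$ distances. We then prove that estimate, improve the bound for convex candidate sets, and finish with the lower bounds.

\subsection{Model of Facility Location}

Agent $i$ is located at a point $x_i$ of a metric space $(\X,d)$. The outcomes are the candidates $q\in\Cand\subseteq\X$, and $\cost_i(q)=d(x_i,q)$. Our guarantees are invariant under scaling, so we do not normalize $d$.

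As in \cite{BFPV}, the space has \emph{Assouad dimension} $t\ge1$ if every ball of radius $R$ is covered by $K(R/r)^t$ balls of radius $r$, for all $r<R$. We keep the constant $K$ explicit. The introduction takes $K=2^{O(t)}$, which holds for subsets of $t$-dimensional normed spaces. For $\ell_p^t=(\R^t,\|\cdot\|_p)$ we abbreviate $\|\cdot\|=\|\cdot\|_p$ and put
\[
p'=\frac p{p-1},\qquad \Gamma=\min(t,h)^{\max(0,\,1/2-1/p)}.
\]

\subsection{Welfare Maximization in Facility Location}

\begin{theorem}[Panel Complexity Upper Bound]\label{thm:upper}
Let $\rho\ge1$, and suppose that every panel selects a candidate with $\panelcost(\bar q(S),S)\le\rho\cdot\panelopt(S)$. Then
\[
\E[\social(\bar q(S))]\le\rho\,(1+C\nu G)\cdot\opt,
\]
where $G=\sqrt{\min(t+\log K,h)}$ if $\X$ has Assouad dimension $t$, and $G=\Gamma$ if $\X\subseteq\ell_p^t$ with $1\le p\le\infty$.
\end{theorem}

The case $p>2$ relies on the following theorem, which we prove in Section \ref{sec:rad}.

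\begin{theorem}[Rademacher Average of $\ell_p$ Distances]\label{thm:rad}
Let $2\le p\le\infty$. For any $x_1,\dots,x_h\in\ell_p^t$ and any ball $Q$ of radius $r$,
\[
\Rad_Q(\|x_i-\cdot\|)\lesssim r\,\Gamma\sqrt h .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $Q$ be the ball of radius $r$ around $q^\star$, and take $h$ points $x_i$ at average distance at most $r$ from $q^\star$. We claim that
\begin{equation}\label{eq:modulus}
\Rad_Q(d(x_i,\cdot))\lesssim rG\sqrt h .
\end{equation}
The left side is always at most $rh$. In Assouad dimension $t$, (R2) bounds it by a constant times $r\sqrt h\int_0^1\sqrt{\log K+t\log(1/u)}\,du$, which gives the claim. For $p\ge2$ the claim is Theorem \ref{thm:rad}. For $p\le2$ we follow \cite{CK2}. There is a map $\Phi$ into a Hilbert space with $d(x,y)=|\Phi(x)-\Phi(y)|^2$ \cite{Sch,BDK}, and we may take $\Phi(q^\star)=0$. Expanding the square bounds the left side of \eqref{eq:modulus} by $r\,\E|\sum_i\sigma_i|+2\sqrt r\,\E|\sum_i\sigma_i\Phi(x_i)|\le3r\sqrt h$.

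Next, averaging the triangle inequality over the panel gives
\begin{equation}\label{eq:radius}
d(\bar q(S),q^\star)\le\panelcost(\bar q(S),S)+\panelcost(q^\star,S)\le2\rho\cdot\panelcost(q^\star,S).
\end{equation}
If $k\le n/2$, then $S\subseteq U$ and $k=h$. Otherwise $\panelcost(q^\star,S)\le2\opt$. In both cases $\bar q(S)$ lies in the ball $Q_U$ around $q^\star$ of radius
\[
r_U=2\rho\Big(2\opt+\frac1h\sum_{i\in U}d(x_i,q^\star)\Big),\qquad\text{and}\qquad \E r_U=8\rho\cdot\opt .
\]
Any $h$ agents of $U$ have average distance at most $r_U$ from $q^\star$. So \eqref{eq:modulus} and Lemma \ref{lem:sym} give
\[
\E\Delta(\bar q(S))\le\E\Delta_S(\bar q(S))+C\rho\nu G\cdot\opt\le(\rho-1+C\rho\nu G)\cdot\opt.\qedhere
\]
\end{proof}

\subsection{Bounding Fluctuations of $\ell_p$ Distances}\label{sec:rad}

By translation and scaling, it suffices to prove Theorem \ref{thm:rad} for the unit ball $\ball$. We may take $p<\infty$, since a bound with a universal constant passes to the limit. The target is
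\[
\Lambda=\Gamma\sqrt h=\min\big(t^{1/2-1/p}\sqrt h,\ h^{1-1/p}\big)\ge\sqrt h.
\]
We first bound distances truncated from below, and restore the small distances at the end. Put $r_i=\max(\frac14,\|x_i\|-1)$. Then $\|x_i\|\le5r_i$, and for $q\in\ball$ we can write
\[
f_i(q):=\max\big(\|x_i-q\|,\tfrac14\big)=\max\big(\|x_i-q\|,r_i\big).
\]
For small $p$ we pass to $p$-th powers, which split over the coordinates.

\begin{lemma}[Small Exponents]\label{lem:small}
If $2\le p\le3$, then $\Rad_\ball(f_i)\lesssim\Lambda$.
\end{lemma}
\begin{proof}
Let $w_i=(5r_i)^{1-p}\le1$. The map $u\mapsto\max((u/w_i)^{1/p},r_i)$ has Lipschitz constant $5^{p-1}/p\le25$. By (R1) it suffices to treat the functions
\[
w_i\big(\|x_i-q\|^p-\|x_i\|^p\big)=w_i\|q\|^p+\sum_jw_i\,g(x_{ij},q_j),\qquad g(a,u)=|a-u|^p-|a|^p-|u|^p .
\]
The first term contributes at most $\E|\sum_i\sigma_iw_i|\le\sqrt h$. For the second, define
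\[
G_j(u)=\sum_i\sigma_iw_i\,g(x_{ij},u),\qquad A_j=\Big(\sum_iw_i^2|x_{ij}|^{2p-2}\Big)^{1/2},\qquad A'_j=\Big(\sum_iw_i^2x_{ij}^2\Big)^{1/2}.
\]
Each vector $(w_i|x_{ij}|^{p-1})_j$ has $\ell_{p'}$ norm at most $1$. Since $p'\le2$, we get $\|A\|_{p'}^{p'}\le h$, and also $\|A\|_{p'}\le t^{1/2-1/p}\|A\|_2\le t^{1/2-1/p}\sqrt h$. Thus $\|A\|_{p'}\le\Lambda$. The triangle inequality in $\ell_{p/2}$ gives $\|A'\|_p^2\le\sum_iw_i^2\|x_i\|^2\le h$. Therefore the numbers
\[
u_j=\max\big((A_j/\Lambda)^{1/(p-1)},\ A_j'/\Lambda\big)\qquad\text{satisfy}\qquad\sum_ju_j^p\le2 .
\]
By the mean value theorem, $|\partial_ug(a,u)|\le6(|a|^{p-1}+|a||u|^{p-2})$. Khintchine's inequality then yields
\begin{equation}\label{eq:fourth}
\big(\E\,G_j'(u)^4\big)^{1/4}\lesssim A_j+A_j'|u|^{p-2}\lesssim\Lambda u_j\max(u_j,|u|)^{p-2}.
\end{equation}
Since $G_j(0)=0$ and $\sum_j|q_j|^p\le1$ on $\ball$,
\[
\sup_{q\in\ball}\sum_jG_j(q_j)\le\Lambda+\sum_j\int_\R\big(|G_j'(u)|-\Lambda|u|^{p-1}\big)_+\,du .
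\]
By \eqref{eq:fourth}, the range $|u|\le u_j$ contributes $\lesssim\Lambda u_j^p$ to the expected integral. For $|u|>u_j$ we use $(a-b)_+\le a^4/b^3$, which gives a contribution $\lesssim\Lambda u_j^4\int_{u_j}^\infty u^{p-5}du\le\Lambda u_j^p$. (If $u_j=0$, then $G_j$ vanishes.) Summing over $j$ proves the lemma.
\end{proof}

Passing to $p$-th powers loses a factor exponential in $p$. For large $p$ we instead move to $\ell_\infty$, where rounding the coordinates of a candidate costs little.

\begin{lemma}[Large Exponents]\label{lem:large}
If $3\le p<\infty$, then $\Rad_\ball(f_i)\lesssim\Lambda$.
\end{lemma}
\begin{proof}
\emph{Step 1: Embedding.}
Let $\xi,\xi_1,\dots,\xi_t$ be independent of each other and of $\sigma$, each with distribution function $\exp(-u^{-p})$ for $u>0$. Let $D=\operatorname{diag}(\xi_1,\dots,\xi_t)$. Multiplying distribution functions shows that $\|Dv\|_\infty$ has the law of $\|v\|\xi$. Also $\Prob[\xi\ge u]\le u^{-p}$ and $\E\xi\le2$.

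The function $\psi_i(a)=\E\max(a\xi,r_i)$ is non-decreasing, and its slope on $[r_i,\infty)$ is at least $\Prob[\xi>1]\ge\frac12$. By (R1), $\Rad_\ball(f_i)\le2\Rad_\ball(\psi_i(\|x_i-\cdot\|))$. Let $q=q(\sigma)$ attain the supremum in the latter average, and note that $q$ is independent of $D$. With $y=Dq$ and $z_i=Dx_i$,
\[
\Rad_\ball(f_i)\le2\,\E\sum_i\sigma_iF_i(y),\qquad F_i(y)=\max(\|z_i-y\|_\infty,r_i).
\]
The functions $F_i$ are determined by $D$ and are $1$-Lipschitz for $\ell_\infty$.

\smallskip
\emph{Step 2: Chaining.}
Let $[y]_u$ be the integer vector obtained by rounding $y/u$ toward zero. It determines $[y]_{2u}$, and $\|u[y]_u-2u[y]_{2u}\|_\infty\le u$. Fix $u_0>0$ and telescope $F_i(y)-F_i(0)$ along the points $u[y]_u$ for $u=u_0,2u_0,4u_0,\dots$. The sum of the absolute increments is $O(\|y\|_\infty)$, which is integrable. Applying (R4) to each scale conditionally on $D$, and then Jensen's inequality, we obtain
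\begin{equation}\label{eq:chain}
\E\sum_i\sigma_iF_i(y)\le hu_0+\sum_{u=u_0,2u_0,4u_0,\dots}u\sqrt{2h\,H([y]_u\mid D)} .
\end{equation}
To bound entropies, let $v$ be a random integer vector with $\E\|v\|_1\le M$, whose index set is determined by $D$ and has expected size at most $N$. Compare its law with the product law that gives each coordinate the value $l\in\mathbb Z$ with probability $\frac{1-w}{1+w}w^{|l|}$, where $w=M/(M+N)$. Since entropy is at most cross-entropy,
\begin{equation}\label{eq:entropy}
H(v\mid D)\le M\log(1+N/M)+N\log(1+2M/N)\le M\big(2+\log(1+N/M)\big).
\end{equation}
Finally, as $q$ is independent of $D$,
\begin{equation}\label{eq:mass}
\E\|[y]_u\|_1=\sum_j\sum_{l\ge1}\Prob[|y_j|\ge lu]\le2u^{-p},\qquad \E\|[y]_u\|_1\le\frac{\E\|y\|_1}u\le\frac{2t^{1-1/p}}u .
\end{equation}

\smallskip
\emph{Step 3: The bound $t^{1/2-1/p}\sqrt h$.}
Write $u=\lambda t^{-1/p}$, with $\lambda$ an integer power of $2$. By \eqref{eq:mass}, we can use \eqref{eq:entropy} with $N=t$ and $M=2t\min(\lambda^{-1},\lambda^{-3})$. The entropy is $\lesssim t\log(2/\lambda)$ for $\lambda\le1$, and $\lesssim t\lambda^{-3}\log(2\lambda)$ for $\lambda>1$. Letting $u_0\to0$, we bound \eqref{eq:chain} by a constant times
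\[
t^{1/2-1/p}\sqrt h\,\Big(\sum_{\lambda\le1}\lambda\sqrt{\log(2/\lambda)}+\sum_{\lambda>1}\lambda^{-1/2}\sqrt{\log(2\lambda)}\Big)\lesssim t^{1/2-1/p}\sqrt h .
\]

\smallskip
\emph{Step 4: The bound $h^{1-1/p}$.}
We may assume $h\ge2^{24p}$, since otherwise the trivial bound $\Rad_\ball(f_i)\le h$ suffices. We may also assume $\|x_i\|\le h$. Indeed, the second derivative of the norm at $x\neq0$ in direction $q$ is at most $(p-1)\|q\|^2/\|x\|$. So for $\|x\|\ge h$, the function $\|x-q\|-\|x\|$ is within $p/h$ on $\ball$ of a linear function of $q$ that depends only on $x/\|x\|$. Scaling all longer $x_i$ down to norm $h$ thus changes $\Rad_\ball(f_i)$ by at most $2p\lesssim\sqrt h$.

Let $\gamma=h^{-1/p}$, and define two sets of coordinates determined by $D$:
\[
J=\{j:|z_{ij}|>r_i/2\text{ for some }i\},\qquad J'=\{j\notin J:|z_{ij}|>\gamma\text{ for some }i\}.
\]
The tail bound on $\xi$ gives $\E|J|\le\sum_i(2\|x_i\|/r_i)^p\le10^ph$ and $\E|J'|+1\le h^{p+2}+1\le h^{2p}$.

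If $j\notin J$ and $|y_j|\le\frac18$, then both $|z_{ij}-y_j|$ and $|z_{ij}|$ are at most $r_i$. Replacing such a $y_j$ by $0$ therefore leaves every $F_i(y)$ unchanged. Replacing $z_{ij}$ by $0$ for all $j\notin J\cup J'$ then changes $F_i$ by at most $\gamma$, and allows us to merge these coordinates into one. Accordingly, let
\[
\tilde y_j=y_j\ \ (j\in J),\qquad \tilde y_j=y_j\one[|y_j|>\tfrac18]\ \ (j\in J'),\qquad \tilde y_0=\max_{j\notin J\cup J'}|y_j|\one[|y_j|>\tfrac18],
\]
where an empty maximum is $0$. Then $F_i(y)$ is within $\gamma$ of
\[
\tilde F_i(\tilde y)=\max\Big(r_i,\ |\tilde y_0|,\ \max_{j\in J\cup J'}|z_{ij}-\tilde y_j|\Big).
\]
The $\tilde F_i$ are again $1$-Lipschitz and determined by $D$, so \eqref{eq:chain} applies to $\tilde F_i(\tilde y)$. Take $u_0=2\gamma$, and use subadditivity of entropy to treat the blocks $J$ and $J'\cup\{0\}$ separately.

On $J$, write $u=\lambda\gamma$ with $\lambda=2,4,8,\dots$. By \eqref{eq:entropy} with $M=2h\lambda^{-p}$ and $N=10^ph$, the entropy is $\lesssim hp\lambda^{-p}\log(10\lambda)\lesssim h\lambda^{-3}\log(10\lambda)$. This block contributes $\lesssim\gamma h$ to \eqref{eq:chain}.

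On $J'\cup\{0\}$, integrating the tail of $\xi$ gives $\sum_j\E\big[|y_j|\one[|y_j|>\frac18]\big]\le8^p$. Together with \eqref{eq:mass}, this lets us take $M=8^p\min(u^{-1},u^{-3})$ and $N=h^{2p}$. The entropy is $\lesssim M(p\log h+\log(1+u))$, so this block contributes
\[
\lesssim\sqrt{8^pp\,h\log h}\ \sum_u\min(u^{1/2},u^{-1/2})\sqrt{1+\log(1+u)}\ \lesssim\ \sqrt{16^ph\log h}\ \lesssim\ h^{2/3},
\]
where we used $16^p\le h^{1/6}$. As $h^{2/3}\le h^{1-1/p}=\gamma h$, the total is $\lesssim h^{1-1/p}$.
\end{proof}

It remains to remove the truncation. At each small scale we split $\ball$ into cells. A plain union bound over the cells would cost a factor $\sqrt{\log h}$. We avoid it by ordering the cells so that their fluctuations decay.

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Let $\chi_a(u)=(a-\max(u,a/2))_+$. For $u\ge0$,
\[
u=\max(u,\tfrac14)-\sum_{a=1/4,\,1/8,\,\dots}\chi_a(u).
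\]
By Lemmas \ref{lem:small} and \ref{lem:large}, it suffices to show that $\Rad_\ball(\chi_a(\|x_i-\cdot\|))\lesssim a\Lambda$ for each $a$.

Let $I(q)=\{i:\|x_i-q\|<a\}$. The vector $v(q)=(\chi_a(\|x_i-q\|))_i$ is supported on $I(q)$ and has entries in $[0,a]$. For $l=1,2,\dots$, choose $q_l$ to maximize $|I(q)|$ among the points of $\ball$ not yet assigned. Assign to the cell $Q_l$ all such points with $I(q)\cap I(q_l)\neq\emptyset$. Stop when all remaining points have $I(q)=\emptyset$, and hence $v(q)=0$.

The sets $I(q_l)$ are disjoint and their sizes do not increase. So for $q\in Q_l$ we have $|I(q)|\le|I(q_l)|\le h/l$, and $\|v(q)\|_2\le a\sqrt{h/l}$. Moreover, $Q_l$ lies in the ball of radius $2a$ around $q_l$, and $\chi_a(u)$ is a $1$-Lipschitz function of $\max(u,a/2)$. By (R1) and the two lemmas, rescaled to this ball, $\E\sup_{q\in Q_l}\langle\sigma,v(q)\rangle\lesssim a\Lambda$. Now (R3) gives
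\[
\E\sup_{q\in\ball}\langle\sigma,v(q)\rangle\lesssim a\Lambda+a\sqrt h\,\Big(\sum_ll^{-2}\Big)^{1/4}\lesssim a\Lambda.\qedhere
\]
\end{proof}

\subsection{Convex Candidate Sets}

When $\Cand$ is convex, we can localize the analysis to the nearly optimal candidates, as is standard in learning theory \cite{BBM}. These need not be close to $q^\star$, since a whole segment can be optimal. The next lemma, proved in Appendix \ref{app:four}, shows that they spread in only one direction.

\begin{lemma}[Near-Optimal Candidates Lie in a Tube]\label{lem:tube}
Let $2\le p<\infty$, let $\Cand\subseteq\ell_p^t$ be closed and convex, and suppose that $q^\star=0$ and $\opt=1$. For $0<\alpha\le1$, the points of $L_\alpha=\{q\in\Cand:\Delta(q)\le\alpha\}$ have norm at most $3$ and lie within distance $C\alpha^{1/p}$ of a common line.
\end{lemma}

\begin{theorem}[Panel Complexity Upper Bound for Convex Sets]\label{thm:convex}
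Let $\X\subseteq\ell_p^t$ with $2\le p\le\infty$, and let $\Cand$ be closed and convex. If $\bar q(S)$ minimizes the panel cost, then
\[
\E[\social(\bar q(S))]\le\big(1+C\nu+C(\nu\Gamma)^{p'}\big)\cdot\opt .
\]
\end{theorem}
\begin{proof}
Theorem \ref{thm:upper} covers $p=\infty$ and $\opt=0$. Otherwise normalize $q^\star=0$ and $\opt=1$, and write $\bar q=\bar q(S)$.

Let $0<\alpha\le1$. By Lemma \ref{lem:tube}, $L_\alpha$ is covered by $O(\alpha^{-1/p})$ balls of radius $O(\alpha^{1/p})$, whose centers $y_l$ lie on a segment of length $O(1)$. For any $h$ agents, let $Z_l$ be the supremum of $\sum_i\sigma_i(\|x_i-q\|-\|x_i-y_l\|)$ over the $l$-th ball. Applying (R2) to the segment, and Theorem \ref{thm:rad} and (R3) to the $Z_l$, we get
\[
\Rad_{L_\alpha}(\|x_i-\cdot\|)\le C\sqrt h+\E\max_lZ_l\lesssim\sqrt h\,\big(1+\alpha^{1/p}\Gamma+\alpha^{3/(4p)}\big).
\]
By Lemma \ref{lem:sym}, $W_\alpha=\max_{q\in L_\alpha}(\Delta(q)-\Delta_S(q))$ satisfies $\E W_\alpha\le C_1(\nu+\alpha^{1/p}\nu\Gamma)$ for a universal $C_1$. This is at most $\alpha/2$ once
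\[
\alpha\ge\alpha_0:=4C_1\nu+(4C_1\nu\Gamma)^{p'}.
\]
Since $p'\le2$, it suffices to show $\E\Delta(\bar q)\lesssim\alpha_0$. By \eqref{eq:radius}, $\E\Delta(\bar q)\le\E\|\bar q\|\le2$, so we may assume $\alpha_0\le1$.

If $\Delta(\bar q)>\alpha$, then the segment from $0$ to $\bar q$ contains a point with $\Delta=\alpha$. At that point $\Delta_S\le0$ by convexity, so $W_\alpha\ge\alpha$. Exchanging a member for a non-member changes $W_\alpha$ by at most $6/k$. Reveal the $h$ elements of the smaller of $S$ and its complement one at a time. Azuma's inequality and \eqref{eq:nu} give
\begin{equation}\label{eq:tail}
\Prob[\Delta(\bar q)>\alpha]\le\exp\big(-\alpha^2/(576\nu^2)\big)\qquad(\alpha_0\le\alpha\le1).
\end{equation}
Using the case $\alpha=1$ of \eqref{eq:tail} on $[1,64]$, we obtain $\int_0^{64}\Prob[\Delta(\bar q)>\alpha]\,d\alpha\le\alpha_0+C\nu$.

It remains to treat $\alpha>64$. If $k\ge n/2$, then $\Delta(\bar q)\le4$ by \eqref{eq:radius}. If $k<n/2$, then $\nu^2\ge1/(2k)$, so we may assume $k\ge6$. When the facility moves from $0$ to $\bar q$, a member with $\|x_i\|<\|\bar q\|/4$ loses more than $\|\bar q\|/2$, and no member gains more than $\|\bar q\|$. Hence $\Delta(\bar q)>\alpha$ forces at least $k/3$ members to have $\|x_i\|\ge\alpha/4$. Such agents form at most a $4/\alpha$ fraction of the population. The probability is thus at most $2^k(4/\alpha)^{k/3}$, whose integral over $\alpha>64$ is $\lesssim2^{-k/3}\lesssim\nu$.
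\end{proof}

\subsection{Matching Lower Bounds}

\begin{theorem}[Panel Complexity Lower Bound]\label{thm:lower}
Let $\X=[0,1]^t$ with the $\ell_p$ norm, and let $n-k\ge n_0$. In each case below, every panel decision function $\widetilde q$ admits a population of $n$ agents with $\opt>0$ and $\E[\social(\widetilde q(S))]/\opt-1\gtrsim\mathcal E$:
\begin{enumerate}
\item $1\le p\le\infty$, $\Cand=\X$, and $\mathcal E=\nu$;
\item $2\le p\le\infty$, $\Cand$ is a suitable subset of $\X$, and $\mathcal E=\nu\Gamma$;
\item $2\le p\le\infty$, $\Cand=\X$, and $\mathcal E=(\nu\Gamma)^{p'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Rescale the cube to $[-1,1]^t$, and place the agents of type $(j,\pm1)$ at the signed basis vector $\pm e_j$. In each case $0<\opt\le2$, so it suffices to bound the additive excess cost, on average over $z$.

\smallskip
(i) Take $s=1$. Then $\social(q)\ge2a_1/n+(b_1/n)\|q-z_1e_1\|$, with equality at $q=z_1e_1$. Since $\|q-e_1\|+\|q+e_1\|\ge2$, the expected excess given the panel is at least $(b_1/n)(1-|\hat z_1|)$. By Lemma \ref{lem:camo}, its mean is $\gtrsim\nu$.

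\smallskip
For the other cases, let $s$ be the largest admissible integer at most $t$, and suppose first that $p<\infty$. Put $\beta=bs^{1-1/p}/n$, so that $\beta\asymp\nu\Gamma$ and $\beta\le c_0$. In population $z$,
\begin{equation}\label{eq:cost}
\social(q)=F(q)-\sum_{j=1}^s\frac{b_j}{2n}z_j\phi_j(q),
\end{equation}
where
\[
F(q)=\sum_{j=1}^s\frac{n_j}n\cdot\frac{\|e_j+q\|+\|e_j-q\|}2,\qquad\phi_j(q)=\|e_j+q\|-\|e_j-q\| .
\]
For $0<r\le\frac12$ and $y\in\{\pm1\}^s$, let $\theta=rs^{-1/p}$ and $q^y=\theta\sum_jy_je_j$. With $d_\pm=((1\pm\theta)^p+(s-1)\theta^p)^{1/p}$, we have $F(q^y)=(d_++d_-)/2$ and $\phi_j(q^y)=y_j(d_+-d_-)$. On $u\ge\frac12$, the function $(u^p+(s-1)\theta^p)^{1/p}$ has slope at least $\frac12$ and is at most $u+(2r)^p$. Hence
\begin{equation}\label{eq:dpm}
d_+-d_-\ge\theta\qquad\text{and}\qquad F(q^y)\le1+(2r)^p .
\end{equation}

(ii) Take $r=\frac12$ and $\Cand=\{q^y:y\in\{\pm1\}^s\}$. By \eqref{eq:cost} and \eqref{eq:dpm}, the cost of $q^y$ exceeds that of $q^z$ by at least $\theta\sum_j(b_j/n)\one[y_j\ne z_j]$. By Lemma \ref{lem:camo}, the expected excess is $\gtrsim\nu s^{1/2-1/p}\asymp\nu\Gamma$.

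\smallskip
(iii) If $s=1$, then $\Gamma\lesssim1$ and (i) applies. Let $s\ge2$. Evaluating \eqref{eq:cost} at $q^z$ with $2r=(\beta/8)^{1/(p-1)}$ gives
\begin{equation}\label{eq:optsmall}
\opt\le1+(2r)^p-\beta r/2=1-(\beta/8)^{p'} .
\end{equation}
We show that the panel achieves only a small part of this saving. Fix any $q$. By convexity and the sign symmetries of the norm,
\[
\tfrac12\big(\|e_j+q\|+\|e_j-q\|\big)\ge\big(1+\|q\|^p-|q_j|^p\big)^{1/p}\ge1 .
\]
All but at most one $j$ have $|q_j|^p\le\|q\|^p/2$, and these groups hold at least a third of the population. With $w=\|q\|/2$, it follows that $F(q)-1\ge\frac13((1+w^p)^{1/p}-1)$. For $w\ge2$ we have $(1+w^p)^{1/p}-1\ge w/2$. For $w\le2$ we have $(1+w^p)^{1/p}-1\ge\frac1p\log(1+(w/2)^p)\ge(w/4)^p$. So, setting $u=\|q\|/24$,
\[
F(q)\ge1+\min(u,u^p).
\]
Changing the sign of $q_j$ turns $\|e_j+q\|$ into $\|e_j-q\|$, so $|\phi_j(q)|\le2|q_j|$. Let $\omega=(\frac1s\sum_j|\hat z_j|^{p'})^{1/p'}\le1$. By \eqref{eq:cost}, H\"older's inequality and $b_j\le2b$, the expected social cost of $q$ given the panel is at least
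\[
F(q)-2\beta\omega\|q\|\ge1+\min(u,u^p)-48\beta\omega u\ge1-(48\beta\omega)^{p'},
\]
where the last step uses $48\beta\omega\le1$. Lemma \ref{lem:camo} gives $\E\omega^{p'}\le\kappa$. Comparing with \eqref{eq:optsmall}, the expected excess is at least $(1-384^2\kappa)(\beta/8)^{p'}\gtrsim(\nu\Gamma)^{p'}$.

\smallskip
Finally, the populations in (iii) do not depend on $p$, and their costs converge uniformly on the cube as $p\to\infty$. So (iii) holds for $p=\infty$, where $p'=1$ and it implies (ii).
\end{proof}

For large populations we have $h=k$ and $\nu\asymp k^{-1/2}$, so $\nu\Gamma\asymp\min(t^{1/2-1/p}k^{-1/2},k^{-1/p})$ for $p\ge2$. Solving for $k$ gives the table in the introduction. Its first row is matched by $p=\infty$.

Some restriction on $n-k$ is necessary in Theorem \ref{thm:lower}. On the line, with $n$ even and $k=n-1$, the panel's median is always a median of the population.

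\section{Conclusion and Open Problems}

We determined the panel complexity of welfare maximization for facility location, both in terms of dimension and for each $\ell_p$ norm, and for participatory budgeting with $1\le B\le m/2$. Three questions remain.

First, our proof of Theorem \ref{thm:rad} uses coordinates, and we do not know the panel complexity of other norms, such as the Schatten norms. Second, the improvement for convex candidate sets assumes exact deliberation. It would be useful to know how it degrades when the panel only approximates its optimum. Third, we have not treated the core fairness guarantee of \cite{BFPV}. Membership in a blocking coalition is not a Lipschitz function of the allocation, so our argument does not decide whether the factor $\log(1/\epsilon)$ is needed there.

\appendix

\section{Missing Proofs of Section 2}\label{app:two}

\begin{proof}[Proof of Lemma \ref{lem:camo}]
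We have $n\nu/\sqrt s=\sqrt{n(n-k)/(ks)}\ge1/c_0$. Thus $b\ge1$ and $b\asymp n\nu/\sqrt s$. From $\nu\le1/\sqrt k\le1/\sqrt s$ we get $b\le c_0n/s$. Since $n/s\ge n_0$, it follows that $a_j\ge n/(4s)$.

The quantity $\E|\hat z_j|$ is the total variation distance between the laws of the panel's counts given $z_j=1$ and given $z_j=-1$. By convexity, it suffices to bound this distance with the other coordinates of $z$ fixed.

Suppose first that each agent is sampled independently with probability $\pi=k/n$. The counts are then independent binomials, and flipping $z_j$ exchanges the laws $\mathrm{Bin}(a_j+b_j,\pi)$ and $\mathrm{Bin}(a_j,\pi)$ of two of them. By unimodality, the distance between $\mathrm{Bin}(a+1,\pi)$ and $\mathrm{Bin}(a,\pi)$ is $\pi$ times the largest atom of $\mathrm{Bin}(a,\pi)$. That atom is at most $(a\pi(1-\pi))^{-1/2}$. So the total distance is at most
\[
2b_j\sqrt{\frac{\pi}{a_j(1-\pi)}}\le\frac{8b\sqrt s}{n\nu}\le\frac\kappa2 .
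\]
The sample size has law $\mathrm{Bin}(n,\pi)$ in both populations, and its median is $k$. Conditioning on a size of at least $k$ therefore at most doubles the distance. Passing to a uniform $k$-subset of the sample does not increase the distance, and produces a uniform panel. Hence $\E|\hat z_j|\le\kappa$.

Finally, $\Prob[y_j\ne z_j]\ge(1-\E|\hat z_j|)/2\ge\frac14$, and $\sum_jb_j/n\asymp\nu\sqrt s$.
\end{proof}

\section{Missing Proofs of Section 4}\label{app:four}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
For $q\in L_\alpha$ we have $\|q\|\le\social(q)+\social(0)\le3$. Let $q_1\in L_\alpha$ have the largest norm, say $R$. If $R\le8\alpha$, then any line through $0$ works. Assume $R>8\alpha$, and take any $q_2\in L_\alpha$. We show that $q_2$ is close to the line $\R q_1$.

Let $f$ be the fraction of agents with $\|x_i\|\ge R/4$. When the facility moves from $0$ to $q_1$, these agents gain at most $R$ and the others lose at least $R/2$. So $R/8>\alpha\ge R(1-3f)/2$, which gives $f>\frac14$.

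For $l=1,2$, let $v_l=q_l/8\in L_\alpha$, and define
\[
\delta_l(x)=\|x\|+\|x-v_l\|-\|2x-v_l\|\ge0 .
\]
The population average of $\delta_l$ is $\Delta(v_l)-2\Delta(v_l/2)$. This is at most $\alpha$, because $v_l/2\in\Cand$. By Markov's inequality, each of the conditions $\|x\|>16$, $\delta_1(x)>16\alpha$ and $\delta_2(x)>16\alpha$ holds for at most a $\frac1{16}$ fraction of the agents. So some agent's location $x$ satisfies
\[
R/4\le\|x\|\le16\qquad\text{and}\qquad\delta_1(x),\,\delta_2(x)\le16\alpha .
\]
Fix $l$. Since $\|v_l\|\le\|x\|/2$, the norm of $x-v_l$ lies between $\|x\|/2$ and $3\|x\|/2$. Let $u$ and $u'$ be the unit vectors in the directions of $x$ and $x-v_l$. The triangle inequality, followed by Clarkson's inequality $\|\frac{u+u'}2\|^p+\|\frac{u-u'}2\|^p\le1$, gives
\[
16\alpha\ge\delta_l(x)\ge\frac{\|x\|}2\big(2-\|u+u'\|\big)\ge\frac{\|x\|}p\Big\|\frac{u-u'}2\Big\|^p .
\]
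The distance from $v_l$ to the line $\R x$ is therefore at most
\[
\|x-v_l\|\,\|u-u'\|\le3\|x\|^{1-1/p}(16p\alpha)^{1/p}\lesssim\alpha^{1/p}.
\]
Thus there are scalars $\lambda_1,\lambda_2$ with $\|q_l-\lambda_lu\|\le\eta$, where $\eta=C\alpha^{1/p}$. If $R\le2\eta$, then $\|q_2\|\le2\eta$. Otherwise $|\lambda_1|\ge R/2$ and $|\lambda_2|\le3R/2$, so $\|q_2-(\lambda_2/\lambda_1)q_1\|\le4\eta$. In both cases $q_2$ is within $4\eta$ of $\R q_1$.
\end{proof}

\end{document}
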